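# A short proof of the dimension formula for skein modules of torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Kinnear's formula for the dimension of the Kauffman bracket skein module of a mapping torus of $T^2$. Apart from textbook facts about link diagrams and curves, the only result quoted is the Frohman–Gelca product-to-sum formula. The proof treats all monodromies at once and works whenever the parameter is not a root of unity.

## 1. Introduction

Let $k$ be a field of characteristic different from $2$, and let $A\in k^\times$ not be a root of unity. The skein module $K(M)$ of an oriented 3-manifold $M$ is the $k$-span of the isotopy classes of framed links in $M$, modulo the Kauffman relations
$$L_\times=A\,L_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=(-A^2-A^{-2})\,L .$$
Let $T=\mathbb R^2/\mathbb Z^2$, and let $M_\gamma$ be the mapping torus of $\gamma\in \mathrm{SL}_2(\mathbb Z)$. For $g\in \mathrm{SL}_2(\mathbb Z)$, let $G_g$ be the torsion subgroup of $\mathbb Z^2/(1-g)\mathbb Z^2$, and let $G_g/\pm$ be its set of orbits under negation. Put $H=\mathbb Z^2/2\mathbb Z^2$.

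**Theorem.** *For every $\gamma\in \mathrm{SL}_2(\mathbb Z)$,*
$$\dim_k K(M_\gamma)=|H/(1-\gamma)H|+|G_\gamma/\pm|+|G_{-\gamma}/\pm| .$$

For $k=\mathbb C(q^{1/2})$ and $A=q^{1/2}$, this is the main theorem of Kinnear [Kin]. To see this, let $\Pi_\pm$ be the product of the nonzero invariant factors of $1\mp\gamma$, and let $p_\pm$ be the number of those factors that are even. The group $G_{\pm\gamma}$ has $\Pi_\pm$ elements, and negation fixes $2^{p_\pm}$ of them. Since $\det(1-\gamma)=2-\operatorname{tr}\gamma$, the theorem reads
$$\dim K(M_\gamma)=s_\gamma+\frac{\Pi_++2^{p_+}}2+\frac{\Pi_-+2^{p_-}}2,\qquad
s_\gamma=\begin{cases}4&\gamma\equiv 1 \pmod 2,\\ 1&\operatorname{tr}\gamma\text{ odd},\\ 2&\text{otherwise.}\end{cases}$$

### Previous work

Carrega [Car] and Gilmer [Gil] proved that $\dim K(T^3)=9$. Kinnear's proof of the general formula has three parts.

1. It identifies $K(M_\gamma)$ with a twisted Hochschild homology of the skein category of $T$. A Morita equivalence of Gunningham, Jordan and Vazirani [GJV] splits this into a zero-strand part and a one-strand part.
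2. For the zero-strand part, it shows that the quantum torus is simple and that the Weyl group acts by outer automorphisms. A theorem of Montgomery then gives a second Morita equivalence, with a smash product. The twisted bimodule is transported across this equivalence, and its homology is decomposed over conjugacy classes. Each summand is computed by a quadratic renormalization of the basis.
3. For the one-strand part, the lower bound comes from Gilmer's theorem, whose proof uses Witten–Reshetikhin–Turaev invariants.

Later work builds on this proof. Kitaeff [Kit] uses the formula to obtain bases for some monodromies. The papers [BJVV] and [Kay] use the same decomposition and renormalization in higher rank. I know of no other proof of the full formula.

### What is new

We keep the division into zero and one strands. We prove it directly in §2 and claim no novelty for it. The simplification lies in the two computations.

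* **Zero strands (§3).** One identity in the quantum torus yields an involution on twisted traces. Its eigenspaces have dimensions $|G_{\pm\gamma}/\pm|$, by an orbit–stabilizer argument. This replaces all of part 2: no simplicity theorem, smash product, bimodule transport or renormalization is needed.
* **One strand (§4).** One three-term relation between diagrams gives the upper bound and the action of the monodromy. An explicit solution of the same relation gives the lower bound. This removes the quantum 3-manifold invariants, and the Carrega–Gilmer theorem becomes a consequence instead of an input.

The involution is a twisted form of the Miyashita action for strongly graded rings [Miy]; compare [Lor]. The diagrams in §4 are Turaev's knotoid diagrams [Tur]. Knotoid brackets recording rotation numbers appear in [GK], and brackets recording essential and enclosing circles appear in [DLM]. Here we choose weights for these data that also allow strands to pass the endpoints.

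## 2. Reduction to at most one strand

We call the two coordinate directions on $T$ east and north. A framed point is a point with a nonzero tangent vector. For finite sets $P,R$ of framed points, let $\mathcal K(P,R)$ be the skein space of framed tangles in $T\times[0,1]$ with bottom $P$ and top $R$. It is zero unless $|P|\equiv|R|\pmod 2$. The product $xy$ means $x$ followed by $y$, reading upwards. Framed braids are invertible.

Fix a point $o$, framed northwards. Represent $\gamma$ by a diffeomorphism, also written $\gamma$, that is the identity on a small disc $\Delta$ around $o$. Put
$$P_0=\varnothing,\qquad P_1=\{o\},\qquad E_0=\mathcal K(P_0,P_0),\qquad E_1=\mathcal K(P_1,P_1).$$
Then $\gamma$ acts on the algebras $E_0$ and $E_1$.

If $g$ is an automorphism of an algebra $E$, a **$g$-trace** is a linear map $f:E\to k$ with $f(xy)=f(y\,g(x))$. We write $\mathrm{Tr}_g(E)$ for the space of $g$-traces. Taking $y=1$ shows that $f\circ g=f$.

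The following lemma is due to [GJV], who also give a skein-theoretic proof.

**Lemma 1.** *Let $\delta\in\{0,1\}$ be the parity of $|P|$. Then $1_P=\sum_i a_ib_i$ for finitely many $a_i\in\mathcal K(P,P_\delta)$ and $b_i\in\mathcal K(P_\delta,P)$.*

*Proof.* Any two sets of $n$ framed points are joined by a framed braid. By induction, it therefore suffices to show, for one set $P$ of each size $n\ge2$, that $1_P$ lies in the ideal $J\subset\mathcal K(P,P)$ spanned by products that factor through $n-2$ points.

Take the points $(j/n,0)$, $j\in\mathbb Z/n$, and frame all points and braids northwards. Let $Y_j$ be the braid in which point $j$ travels once around the torus, heading north. Let $\sigma_j$ be the half twist along the segment from point $j$ eastwards to point $j+1$, with the eastbound point passing to the north of the other. Then
$$\sigma_jY_{j+1}=Y_j\sigma_j^{-1}\qquad\text{for every } j\in\mathbb Z/n. \tag{1}$$
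Indeed, in both braids the two points change places, and the eastbound one winds once northwards. They have the same first coordinate at just one instant. At that instant, in both braids, their lifted second coordinates differ by a number in $(0,1)$. After synchronizing this instant, linear interpolation is an isotopy between the braids.

The Kauffman relation gives $\sigma_j\equiv\lambda\cdot 1_P\pmod J$, where $\lambda\in\{A,A^{-1}\}$. The scalar $\lambda$ is independent of $j$, because the $\sigma_j$ are translates of one another. So (1) gives $Y_j\equiv\lambda^2Y_{j+1}$. Going around all $n$ indices gives $(1-\lambda^{2n})Y_0\in J$. Since $\lambda^{2n}\ne1$ and $Y_0$ is invertible, $1_P\in J$. ∎

The next proposition is the standard cutting argument; compare [GJS, Kin].

**Proposition 2.** $K(M_\gamma)^*\cong \mathrm{Tr}_\gamma(E_0)\oplus \mathrm{Tr}_\gamma(E_1)$.

*Proof.* Write $M_\gamma=(T\times\mathbb R)/\big((z,s)\sim(\gamma z,s+1)\big)$. A tangle from $P$ to $\gamma P$ closes up to a link in $M_\gamma$. So a functional on $K(M_\gamma)$ gives a family of functionals $F:\mathcal K(P,\gamma P)\to k$ satisfying
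$$F(xy)=F(y\,\gamma(x))\qquad\text{for } x\in\mathcal K(P,R),\ y\in\mathcal K(R,\gamma P). \tag{2}$$

Conversely, given such a family, cut a link along a transverse fibre and apply $F$. By (2), the result does not depend on the fibre. During a sufficiently short part of an isotopy, some fibre stays transverse. The cut tangle then changes from $x$ to $b^{-1}x\,\gamma(b)$, where $b$ is the framed braid traced by its endpoints, and (2) shows that $F$ is unchanged. The ball of a Kauffman relation can be shrunk to miss a transverse fibre. Thus $K(M_\gamma)^*$ is the space of families satisfying (2).

Such a family restricts to $\gamma$-traces $f_0$ on $E_0$ and $f_1$ on $E_1$. For each $P$, choose a decomposition as in Lemma 1, taking $1=1\cdot1$ for $P_0$ and $P_1$. Then (2) forces
$$F(z)=\sum_i f_\delta\big(b_i\,z\,\gamma(a_i)\big). \tag{3}$$
Conversely, given any $\gamma$-traces $f_0,f_1$, formula (3) defines a family extending them. It satisfies (2): if $1_R=\sum_j a'_jb'_j$ is the chosen decomposition, then
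$$F(xy)=\sum_{i,j}f_\delta\big(b_ixa'_j\cdot b'_jy\,\gamma(a_i)\big)
=\sum_{i,j}f_\delta\big(b'_jy\,\gamma(a_ib_ixa'_j)\big)=F(y\,\gamma(x)).\qquad∎$$

## 3. Zero strands

Let $\omega=\pm\det$ be the intersection form on $\mathbb Z^2$. Its sign depends on the stacking convention and plays no role. The quantum torus $Q$ has basis $e_u$, $u\in\mathbb Z^2$, and product
$$e_ue_v=A^{\omega(u,v)}e_{u+v}.$$
Each $g\in \mathrm{SL}_2(\mathbb Z)$ acts by the automorphism $e_u\mapsto e_{gu}$. The involution $\iota:e_u\mapsto e_{-u}$ splits $Q$ into an even part $Q_+$ and an odd part $Q_-$.

**Product-to-sum theorem** (Frohman–Gelca [FG]). *There is an algebra isomorphism $E_0\cong Q_+$ sending the simple closed curve of primitive class $\pm u$ to $e_u+e_{-u}$.*

This isomorphism is defined over $\mathbb Z[A^{\pm1}]$, so it holds over $k$. It commutes with $\gamma$, because simple closed curves generate $E_0$.

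Call a functional on $Q$ *even* if it vanishes on $Q_-$. Write $\mathrm{Tr}^{\rm ev}_g(Q)$ for the space of even $g$-traces.

**Lemma 3.** $\mathrm{Tr}_\gamma(Q_+)\cong \mathrm{Tr}^{\rm ev}_\gamma(Q)\oplus \mathrm{Tr}^{\rm ev}_{-\gamma}(Q)$.

*Proof.* Put $d_u=e_u-e_{-u}$. Let $u,v$ be the vectors $(1,1)$ and $(1,-1)$, ordered so that $\omega(u,v)=2$. Then
$$\frac{A^2d_ud_v-A^{-2}d_vd_u}{A^4-A^{-4}}=e_{(2,0)}+e_{(-2,0)}=d_{(1,0)}^{\,2}+2 .$$
Hence $1=\sum_i a_ib_i$ with all $a_i,b_i$ odd. In particular, products of two odd elements span $Q_+$.

For $f\in \mathrm{Tr}_\gamma(Q_+)$, imitate (3) and define $f^*(z)=\sum_i f(b_i\,z\,\gamma(a_i))$ for $z\in Q_+$. If $x,y$ are odd, then $b_ix$ and $y\,\gamma(a_i)$ are even, so
$$f^*(xy)=\sum_i f\big(y\,\gamma(a_i)\,\gamma(b_ix)\big)=f(y\,\gamma(x)). \tag{4}$$
For $z$ even and $x,y$ odd, (4) gives
$$f^*(z\cdot xy)=f\big(y\,\gamma(z)\gamma(x)\big)=f^*(xy\cdot\gamma(z)),$$
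so $f^*$ is again a $\gamma$-trace. Applying (4) twice gives $f^{**}(xy)=f(\gamma(xy))=f(xy)$. Thus $f\mapsto f^*$ is a linear involution, and $\mathrm{Tr}_\gamma(Q_+)$ is the direct sum of its two eigenspaces.

By (4), $f^*=\pm f$ if and only if $f(xy)=\pm f(y\,\gamma(x))$ for all odd $x,y$. The matrix $-\gamma$ acts as $\gamma$ on $Q_+$ and as $x\mapsto-\gamma(x)$ on $Q_-$. So this condition says exactly that $f$, extended by zero on $Q_-$, is a $(\pm\gamma)$-trace on $Q$. ∎

**Lemma 4.** *For every $g\in \mathrm{SL}_2(\mathbb Z)$, $\dim \mathrm{Tr}^{\rm ev}_g(Q)=|G_g/\pm|$.*

*Proof.* A functional on $Q$ is a $g$-trace if and only if it is invariant under all the maps
$$\tau_u(x)=e_u\,x\,e_{gu}^{-1},\qquad u\in\mathbb Z^2 .$$
Since $g$ preserves $\omega$, these maps form an action of $\mathbb Z^2$. The map $\tau_u$ sends $e_v$ to a power of $A$ times $e_{v+(1-g)u}$. So the action permutes the lines $ke_v$, with one orbit for each coset $c\in\mathbb Z^2/(1-g)\mathbb Z^2$ and with stabilizer $\ker(1-g)$.

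The orbit of $ke_v$ supports a nonzero invariant functional $f_c$ exactly when the stabilizer fixes $e_v$. In that case $f_c$ is unique up to scale, and we may take its values on the $e_v$, $v\in c$, to be powers of $A$.

For $u\in\ker(1-g)$ we have $\tau_u(e_v)=A^{2\omega(u,v)}e_v$. So $f_c$ exists if and only if $v$ is $\omega$-orthogonal to $\ker(1-g)$. The identity $\omega(u,(1-g)w)=\omega((1-g^{-1})u,w)$ shows that, over $\mathbb Q$, the orthogonal complement of $\ker(1-g)$ is $(1-g)\mathbb Q^2$. The condition therefore says that $c$ is torsion. Hence $\{f_c:c\in G_g\}$ is a basis of $\mathrm{Tr}_g(Q)$.

The even traces are those fixed by $f\mapsto f\circ\iota$. This involution sends $f_c$ to $A^mf_{-c}$, for some integer $m$ depending on $c$. If $c=-c$, then $A^{2m}=1$, so $m=0$. Thus each orbit $\{c,-c\}$ contributes exactly one dimension. ∎

Together with the product-to-sum theorem, the two lemmas give
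$$\dim \mathrm{Tr}_\gamma(E_0)=|G_\gamma/\pm|+|G_{-\gamma}/\pm|. \tag{5}$$

## 4. One strand

For $u\in\mathbb Z^2$, let $\beta_u\in E_1$ be the straight braid $s\mapsto(o+su,s)$, framed northwards. Then $\beta_u\beta_v=\beta_{u+v}$. We will show that these braids identify $E_1$ with the group algebra $k[H]$.

### Diagrams

Move the top endpoint slightly east, to a point $o'\in\Delta$, and project to $T$. A diagram then consists of circles and one arc, running from the *tail* $o$ to the *head* $o'$. We keep the arc fixed near both ends, heading east. We use the blackboard framing, represented along the arc by its left normal in $T$.

In a generic isotopy, the only events are Reidemeister moves and passages of a strand across the projection of an endpoint. The Kauffman relations account for the Reidemeister moves and the framing in the usual way. So $E_1$ is the span of diagrams up to isotopy, modulo the Kauffman relations and two *end moves*: a strand may pass under the head, or over the tail.

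The head move takes place in a small disc around $o'$, whose boundary meets the diagram at three points $N,W,S$. For $X\in\{N,W,S\}$, let $D_X$ be the diagram in which $X$ is joined to the head and the other two points are joined to each other:

```
        N             N               N                N
        │             │               │                │
 W ───• │        W ───────•      W ───╯╭──•      W ───╮╰──•
        │             │                │              │
        S             S                S              S

     D_W         after the move      D_S             D_N
```

After resolving the crossing, the head move becomes
$$D_W=A\,D_S+A^{-1}D_N. \tag{6}$$

The *turning* of an oriented curve in the flat torus is the total rotation of its tangent, measured in counterclockwise full turns. A simple closed curve has turning $0$ if it is essential. It has turning $1$ if it bounds a disc on its left, and $-1$ if it bounds a disc on its right.

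**Lemma 5.** $E_1\neq0$.

*Proof.* Put $t=-A$ and $w_\rho=-t^{3\rho+1}-t^{-3\rho-1}$. For a circle $C$ in a crossingless diagram, let
$$\rho(C)=\begin{cases}0& \text{if } C\text{ is essential},\\ 1& \text{if } C\text{ bounds a disc containing the arc},\\ -1& \text{otherwise}.\end{cases}$$
If the arc of a crossingless diagram $D$ has turning $r\in\mathbb Z$, set
$$\varepsilon(D)=t^{3r}\prod_C w_{\rho(C)} .$$
Extend $\varepsilon$ to all diagrams by resolving crossings. Since $w_{-1}=-A^2-A^{-2}$, it respects both Kauffman relations. It takes the value $1$ on the identity. It remains to check the end moves.

For the head move we must show that
$$t^{-1}\varepsilon(D_N)+\varepsilon(D_W)+t\,\varepsilon(D_S)=0, \tag{7}$$
and we may assume that there are no crossings outside the small disc. Circles lying entirely outside the disc contribute the same factor to all three terms.

Outside the disc, one arc joins $o$ to some $X\in\{N,W,S\}$, and a second arc $\alpha$ joins the other two points. In $D_X$, the arc $\alpha$ closes up to a circle $C$. In the other two diagrams it is part of the main arc. Orient $C$, and hence $\alpha$, so that the head lies on its left in the small disc. Then $C$ has turning $\rho=\rho(C)$.

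Each bend in the picture contributes turning $\pm\frac14$. The last three columns below give the turning of the main arc from $X$ to the head.

| $X$ | $\alpha$ runs | turning of $\alpha$ | in $D_N$ | in $D_W$ | in $D_S$ |
|---|---|---|---|---|---|
| $W$ | $N\to S$ | $\rho$ | $-\rho$ | $0$ | $\rho$ |
| $S$ | $W\to N$ | $\rho+\frac14$ | $\rho+\frac34$ | $-\rho-\frac14$ | $-\frac14$ |
| $N$ | $S\to W$ | $\rho+\frac14$ | $\frac14$ | $\rho+\frac14$ | $-\rho-\frac34$ |

So, up to a common factor, the left side of (7) is respectively
$$t^{-3\rho-1}+w_\rho+t^{3\rho+1},\qquad t^{3\rho+2}+t^{-3\rho}+t\,w_\rho,\qquad t^{-1}w_\rho+t^{3\rho}+t^{-3\rho-2}.$$
All three vanish by the definition of $w_\rho$.

For the tail move, reflect the diagram in the north–south line exchanging $o$ and $o'$, switch all crossings, and reverse the arc. This operation exchanges the two end moves and preserves the Kauffman relations and each $\rho(C)$. It also preserves $r$, since reflection and reversal each change its sign. So it preserves $\varepsilon$, and invariance under the tail move follows. ∎

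**Proposition 6.** *The map $u\mapsto\beta_u$ induces a $\gamma$-equivariant algebra isomorphism $k[H]\cong E_1$.*

*Proof.* *The $\beta_u$ span.* Crossingless diagrams span $E_1$. If such a diagram has a circle, choose an embedded path that leaves the head eastwards, avoids the arc, and ends when it first meets a circle. This is possible because the complement of the arc is connected. Pull that circle back along the path. The diagram now has the form $D_W$, and (6) expresses it through diagrams with one circle fewer.

A crossingless diagram without circles lifts to a one-strand braid. It therefore equals some $\beta_u$ times a framing factor, which is a power of $-A^3$. This factor is $1$ if the arc has turning $0$.

*Relations.* Let $u$ be primitive, and let $C\subset T\setminus\Delta$ be an oriented simple closed curve of class $u$. Let $[C]\in E_1$ be the union of $C$ with the vertical strand over $o$. Since $C$ does not separate $T$, the path above can be chosen to reach $C$ from its left. The arcs of $D_S$ and $D_N$ then run around $C$ forwards and backwards respectively, both with turning $0$. So
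$$[C]=A\beta_u+A^{-1}\beta_{-u}.$$
Reversing the orientation of $C$ gives $[C]=A\beta_{-u}+A^{-1}\beta_u$ as well. Since $A^4\ne1$, we obtain
$$\beta_u=\beta_{-u}=\frac{[C]}{A+A^{-1}}. \tag{8}$$
In particular $\beta_{(2,0)}=\beta_{(0,2)}=1$, so we have a surjective algebra map $k[H]\to E_1$. It is equivariant by (8), because $\gamma[C]=[\gamma C]$.

*Independence.* Isotopy and the Kauffman relations preserve the mod $2$ homology class of the projection of a tangle. So $E_1$ is graded by $H$, with $\beta_u$ in degree $u \bmod 2$. Each $\beta_u$ is invertible, hence nonzero by Lemma 5. The map is therefore injective. ∎

## 5. Proof of the theorem

A $\gamma$-trace on $k[H]$ is a function $f:H\to k$ with $f(h+h')=f(h'+\gamma h)$ for all $h,h'\in H$. This is the same as a function on $H/(1-\gamma)H$. So Proposition 6 gives
$$\dim \mathrm{Tr}_\gamma(E_1)=|H/(1-\gamma)H|.$$
By Proposition 2 and (5),
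$$\dim K(M_\gamma)^*=|H/(1-\gamma)H|+|G_\gamma/\pm|+|G_{-\gamma}/\pm| .$$
This number is finite, so it is also $\dim K(M_\gamma)$. ∎

For $\gamma=1$ the three terms are $4$, $1$ and $4$, which recovers $\dim K(T^3)=9$.
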